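# Heisenberg-limited high-density quantum sensing with coexisting dissipative phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dense spin ensembles suffer from both decoherence and dipolar interactions. Raghunandan, Wrachtrup, and Weimer proposed that a dissipative first order transition lets $N$ interacting nitrogen-vacancy centers retain the $N^{-1/2}$ sensitivity of independent spins. Here, we prove that the same spins can reach the Heisenberg scaling $1/N$ for resonant AC fields when optical pumping is replaced by engineered dissipation. The dissipation creates a superposition of two coexisting phases, protects it, and converts its relative phase into a macroscopic magnetization. In two dimensions, a dissipation rate independent of $N$ brings the sensitivity within any fixed margin of the noiseless quantum limit, for interrogation times up to exponential in $\sqrt N$. Preparation and readout times are counted. Dephasing and long-range interactions of unknown but bounded strength act throughout, and no syndrome measurements or decoder are needed. We also treat three-dimensional arrays. Finally, we show that for weak spin relaxation, the sensitivity is independent of $T_2$ and within a factor of four of the best possible value.

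---

Packing more spins into a quantum sensor also makes them interact more strongly. For nitrogen-vacancy (NV) centers, Ref. [1] proposed to exploit these interactions at a dissipative first order transition. Variational calculations and simulations of up to 20 spins gave a susceptibility $\chi\propto N^\alpha$ with $\alpha=0.527\pm0.006$, essentially the scaling of independent spins. Dissipative transitions have also been explored for sensing with lasers and parametric resonators [2,3]. Macieszczak *et al.* showed that a superposition of two dynamical phases can give a quantum Fisher information quadratic in time [4].

A second line of work protects noninteracting spins against noise transverse to the signal. Fast and perfect error correction restores the Heisenberg limit [5]. Autonomous versions exist for three ions [6] and for noise commuting with the signal [7]. The strongest results we know are those of Sahu, Xu, and Zhou [8], who obtain a noise threshold for Heisenberg scaling in $N$, and Conlon *et al.* [9], who obtain Heisenberg scaling for exponentially long times. Both use circuits with repeated syndrome measurements and stochastic errors. Neither covers coherent interactions acting permanently between all spins.

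In this Letter, we prove that a dense, interacting array reaches the Heisenberg limit in both $N$ and time, with a prefactor arbitrarily close to the ideal one. It starts in a product state, and the only measurement is a final, coarse readout of the magnetization. To our knowledge, this is the first such result with always-on interactions, and the first with short-range dissipation at a fixed rate in place of syndrome decoding.

We build on Toom's majority rule [10] and on the idea of storing a qubit in coexisting dissipative phases [11,12]. For Pauli noise, such memories reduce exactly to classical processes [13], but dipolar interactions spoil this reduction. Our main tool is an inequality that replaces it. We combine this with a noise-tolerant procedure for growing the ordered state and a readout that tolerates the interactions.

We consider $N=L^d$ two-level systems on a square or cubic lattice with open boundaries, where $L=2R+1\geq3$. We denote the Pauli operators by $X_i,Z_i$, set $n_i=|1\rangle\langle1|_i$, and use $\hbar=1$. The Hamiltonian is

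$$H=\frac{\Omega}{2}M+\sum_i\Delta_i n_i+\sum_{i<j}V_{ij},\qquad M=\sum_iX_i, \tag{1}$$

$$V_{ij}=I_{ij}n_in_j+\left(J_{ij}\sigma_i^+\sigma_j^-+\text{H.c.}\right). \tag{2}$$

The signal is the Rabi frequency $\Omega$. With $\mathcal D[c]\rho=c\rho c^\dagger-\{c^\dagger c,\rho\}/2$, the master equation is

$$\dot\rho=-i[H,\rho]+\sum_i\left(\kappa_i\mathcal D[Z_i]+\gamma\mathcal D[\sigma_i^-]\right)\rho+\mathcal E_t\rho , \tag{3}$$

where $\mathcal E_t$ contains our controls. For $\mathcal E_t=0$, this includes the model of Ref. [1].

The couplings are static, while the detunings may depend on time. We only assume known bounds $|\Delta_i|\le\Delta$, $\kappa_i\le1/T_2$, and $\|V_{ij}\|\le v_{ij}$. They enter through the rate

$$\Gamma=\Delta+\frac1{T_2}+\max_i\sum_jv_{ij}. \tag{4}$$

As in Ref. [1], we measure the magnetization $m=\mathcal N/N$, with $\mathcal N=\sum_in_i$, and define $\chi=\partial\langle m\rangle/\partial\Omega$. For runs of duration $T$, the sensitivity is $\eta=\sqrt{T\,\mathrm{Var}\,m}/|\chi|$.

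While optical pumping is on, no protocol can do better than $\eta=\sqrt{\gamma/N}$ (Supplemental Material, Sec. III). Improving the exponent therefore requires a different dissipator. We first set $\gamma=0$ and return to $\gamma>0$ below.

*Two-dimensional systems.—* For dipoles perpendicular to the plane with nearest-neighbor coupling $V$, the full $1/r^3$ interaction gives $\Gamma\le\Delta+1/T_2+10V$ for every $N$. We start from

$$|\psi_\varphi\rangle=e^{-i\varphi X_o/2}|0\cdots0\rangle,$$

where $o$ is a corner spin and $\varphi$ sets the operating point. The protocol has three stages, all governed by one rate $g$. The signal, the interactions, and the dephasing act during all of them.

In the *ordering stage*, spin $i$ is aligned with the majority of three nearby input spins by the jump operator

$$c_i=\sqrt g\,Z_i\,\frac{1-X_i\,\mathrm{maj}(X_{i_1},X_{i_2},X_{i_3})}{2}. \tag{5}$$

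These operators are switched on in a square that grows from $o$ and covers the array at time $RK/g$, where $K$ is a constant. From then on, the controls are time independent, and the inputs lie within two lattice spacings along each axis. Section I of the Supplemental Material specifies the inputs.

During this stage, we also apply weak random phase kicks. At rate $w_A$, each spin in a set $A$ receives a $Z$ pulse with probability $1/2$. We use single spins and pairs, with

$$w_{\{i\}}=\Delta+2/T_2,\qquad w_{\{i,j\}}=4v_{ij}, \tag{6}$$

so that $\sum_{A\ni i}w_A\le4\Gamma$. The kicks are single-spin rotations with a shared random timing, and they require no coupling between distant spins.

In the *collection stage*, excitations move toward $o$ and annihilate in pairs. Let $h_i$ be the sum of the coordinates of site $i\in\{1,\dots,L\}^d$, with $o=(1,\dots,1)$. For each $i\ne o$, choose a neighbor $i'$ with $h_{i'}=h_i-1$. We apply the field gradient $g\sum_ih_in_i$ and the jump operators

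$$a_i=\sqrt g\,\sigma_i^-X_{i'} . \tag{7}$$

In the *amplification stage*, a remaining excitation starts an avalanche, as in schemes for single-spin detection [14]. For all ordered nearest-neighbor pairs, we apply

$$b_{ij}=\sqrt g\,n_i\sigma_j^+ . \tag{8}$$

For a tolerance $\delta$, the last two stages have durations $t_c=(16L/g)\ln(4LN^2/\delta)$ and $t_a=(L/2g)\ln(N^2/\delta)$. The ordering stage fills the rest of the total time $T$.

Our main result is the following. *For every $0<\delta<1/2$, there are constants $K,c,C>0$, depending only on $\delta$, such that whenever*

$$\Gamma\le c\,g,\qquad C\,L\ln L\le gT\le e^{L}, \tag{9}$$

*the final magnetization satisfies, for all $\varphi$ and $\theta=N\Omega T$,*

$$\left|\langle m\rangle-\sin^2\frac{\varphi+\theta}{2}\right|\le\delta\left(|\theta|+\frac1N\right), \tag{10}$$

$$\left|\frac{\chi}{NT}-\frac12\sin(\varphi+\theta)\right|\le\delta\,(1+|\theta|). \tag{11}$$

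Since $\mathrm{Var}\,m\le1/4$, the sensitivity at $\varphi=\pi/2$ and $\Omega=0$ obeys

$$\frac1{N\sqrt T}\le\eta\le\frac{1}{1-2\delta}\,\frac1{N\sqrt T}. \tag{12}$$

The left-hand side is the Heisenberg limit for noiseless spins under arbitrary control [15]. The susceptibility per unit time thus has the largest possible exponent, $\alpha=1$. We now prove Eqs. (10) and (11).

*Comparison with a classical process.—* Consider the ordering stage at $\Omega=0$, with generator $\mathcal L_t$. Fix one of the two signs, and label the eigenstates of the $X_i$ by bits $x_i=(1\mp X_i)/2$. A function $W(x)$ is then a diagonal operator. We call it increasing if it is nondecreasing in each bit.

Let $\mathcal K_A$ be the part of the native generator that acts on the set $A$. For one spin, it consists of the detuning and the dephasing. For a pair, it is $-i[V_{ij},\cdot\,]$. Its adjoint annihilates the identity, and the rates (6) are chosen so that

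$$\|\mathcal K_A^\dagger O\|\le2^{1-|A|}w_A\|O\| \tag{13}$$

for all operators $O$ on $A$.

Take an increasing $W$ and fix the bits outside $A$. Let $W^+$ and $W^-$ be its values when all bits in $A$ are $1$ and $0$, respectively. These are its maximum and minimum. Subtracting the constant $(W^++W^-)/2$ and using Eq. (13) gives

$$\mathcal K_A^\dagger W\le2^{-|A|}w_A(W^+-W^-).$$

The kicks on $A$ randomize its bits and contribute $w_A(\overline W-W)$, where $\overline W$ is the average over these bits. This average satisfies

$$\overline W\le W^+-2^{-|A|}(W^+-W^-).$$

The two contributions therefore add up to at most $w_A(W^+-W)$. The jumps (5) act on $W$ exactly as classical majority updates. Summing all terms, we obtain the operator inequality

$$\mathcal L_t^\dagger W\le G_tW\qquad\text{for all increasing }W. \tag{14}$$

Here, $G_t$ generates a classical Markov process. Each active bit is replaced by the majority of its inputs at rate $g$, and all bits in $A$ are set to $1$ at rate $w_A$.

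Both moves preserve the bitwise order of configurations. Hence $W_s(x)=\Pr[x_i(t)=1\mid x(s)=x]$ is increasing. It obeys $\partial_sW_s=-G_sW_s$, so Eq. (14) implies

$$\frac{d}{ds}\mathrm{Tr}[\rho(s)W_s]\le0 .$$

For any initial state with $x_o=0$, the quantum expectation $\langle x_i\rangle_t$ is therefore at most the classical probability of $x_i(t)=1$, starting from $x_o=0$ and all other bits equal to $1$.

Section I of the Supplemental Material bounds this probability. For every $p>0$, there are $K$ and $c$ such that $\Gamma\le cg$ implies

$$\left\langle\frac{1\mp X_i}{2}\right\rangle_t\le p\qquad\text{for all } i \text{ and } RK\le gt\le e^L \tag{15}$$

during the ordering stage, provided that $X_o=\pm1$ initially. The interacting quantum system thus has two coexisting phases, $M\approx\pm N$, with exponentially long lifetimes. The initial state of the corner spin selects between them.

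*Scaling of the susceptibility.—* We next show that the signal acting on the whole array is almost equivalent to an initial rotation of the corner spin by $N\Omega T$. Let $\Phi_\Omega(t,s)$ be the propagator of the full protocol, and define

$$\varrho_\varphi(t)=\Phi_0(t,0)|\psi_\varphi\rangle\langle\psi_\varphi|,\qquad \mathcal S=-\tfrac i2[M,\cdot\,].$$

The dependence on $\varphi$ is sinusoidal, so

$$\partial_\varphi\varrho_\varphi=\tfrac12\left(\varrho_{\varphi+\pi/2}-\varrho_{\varphi-\pi/2}\right). \tag{16}$$

We measure the difference between the two rotations by

$$r(t)=\sup_\varphi\left\|\mathcal S\varrho_\varphi(t)-N\partial_\varphi\varrho_\varphi(t)\right\|_1 .$$

At all times, $r\le2N$. When Eq. (15) applies, let $U$ be a Stinespring isometry of $\Phi_0(t,0)$. The operator inside the norm equals $-\frac i2\mathrm{Tr}_E(|\xi\rangle\langle\psi_\varphi|U^\dagger-\text{H.c.})$, with $|\xi\rangle=(MU-NUX_o)|\psi_\varphi\rangle$. Its trace norm is at most $\|\xi\|$.

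The state $|\psi_\varphi\rangle$ is an equal-weight superposition of two normalized states $|\pm\rangle$ with $X_o=\pm1$. For these,

$$\|(M\mp N)U|\pm\rangle\|^2\le2N\langle N\mp M\rangle\le4N^2p .$$

Thus $r\le3N\sqrt p$, except during the overhead time $t_0=RK/g+t_c+t_a$. We choose $p=(\delta/6)^2$ and take $C$ large enough that $t_0\le\delta T/4$. Then

$$\int_0^Tr\,dt\le\delta NT. \tag{17}$$

The derivative of $\Phi_\Omega(t,s)\varrho_{\varphi+N\Omega s}(s)$ with respect to $s$ is $-\Omega\,\Phi_\Omega(t,s)(\mathcal S-N\partial_\varphi)\varrho_{\varphi+N\Omega s}(s)$. Since channels contract the trace norm,

$$\left\|\Phi_\Omega(t,s)\varrho_{\varphi+N\Omega s}(s)-\varrho_{\varphi+N\Omega t}(t)\right\|_1\le|\Omega|\int_s^tr . \tag{18}$$

By Eq. (16), the same bound holds with $\partial_\varphi\varrho$ in place of $\varrho$. In particular, the actual final state satisfies

$$\|\rho(T)-\varrho_{\varphi+\theta}(T)\|_1\le\delta|\theta| . \tag{19}$$

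For the derivative, we use $\partial_\Omega\rho(T)=\int_0^T\Phi_\Omega(T,s)\mathcal S\rho(s)\,ds$ and make three replacements in the integrand. Replacing $\rho(s)$ by $\varrho_{\varphi+N\Omega s}(s)$ costs at most $N|\Omega|\int_0^sr$. Replacing $\mathcal S$ by $N\partial_\varphi$ costs $r(s)$. Propagating to time $T$ with Eq. (18) costs $N|\Omega|\int_s^Tr$. Therefore,

$$\|\partial_\Omega\rho(T)-NT\,\partial_\varphi\varrho_{\varphi+\theta}(T)\|_1\le\delta NT(1+|\theta|). \tag{20}$$

It remains to evaluate the magnetization at $\Omega=0$. The ordering stage conserves the parity $P=(-1)^{\mathcal N}$, because the Hamiltonian and all jump operators commute with it. The probability of odd parity therefore stays at $\sin^2(\varphi/2)$. Section II of the Supplemental Material shows that the last two stages turn this probability into $\langle m\rangle$:

$$\left|\mathrm{Tr}[m\varrho_\varphi(T)]-\sin^2(\varphi/2)\right|\le\delta/N. \tag{21}$$

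By Eq. (16), $\mathrm{Tr}[m\,\partial_\varphi\varrho_\varphi(T)]$ is then within $\delta/N$ of $\frac12\sin\varphi$. Finally, $|\mathrm{Tr}(mO)|\le\|O\|_1/2$ for traceless $O$. Applying this to Eqs. (19) and (20) proves Eqs. (10) and (11).

*Three-dimensional systems.—* All steps, including those in the Supplemental Material, hold for $d=3$. Only the norms $\|V_{ij}\|$ enter, so the sign changes of the dipolar interaction are harmless. In Ref. [1], they turned the transition into a crossover unless a gradient singled out one layer. Here, all $L^3$ spins contribute to the signal. For the nearest-neighbor model of Ref. [1], the required $g$ is again independent of $N$. For the full dipolar interaction, the sum in Eq. (4) is $O(V\ln N)$, and a logarithmically growing $g$ suffices.

*Decoherence and other imperfections.—* Disorder in the couplings, inhomogeneous broadening, and bounded fluctuating detunings are already included. Once $\Gamma\le cg$, neither they nor $T_2$ appear in Eq. (12). They also need not be calibrated to locate zero signal, since the error in Eq. (10) is only $\delta/N$ at $\theta=0$.

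The controls may be faulty as well. In the ordering stage, we can admit any parity-conserving error terms $\mathcal K_A$ on up to four spins, coherent or dissipative. Examples are jumps that fire on the wrong condition or at a slightly wrong rate. We add kicks satisfying Eq. (13), and the proof is unchanged as long as $\sum_{A\ni i}w_A\le4cg$. In the last two stages, each jump may be followed by arbitrary phase flips on its spins.

The final detector can be poor. Suppose that, given the spin configuration, the spins yield independent counts with means $\mu_0\ne\mu_1$ and variance at most $\sigma^2$. This adds at most $\sigma^2/[N(\mu_1-\mu_0)^2]$ to the variance of the measured $m$, which vanishes for large $N$. The initial polarization can be produced by optical pumping at a rate $\gamma_0$. At $\Omega=0$, this gives $\langle\mathcal N\rangle\le Ne^{-\gamma_0t}$ regardless of the interactions, so it takes only logarithmic time.

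Residual relaxation, $\gamma>0$, violates parity conservation. Its generator has induced trace norm at most $2\gamma N$. It therefore changes $\rho(T)$ by at most $2\gamma NT$ and $\partial_\Omega\rho(T)$ by at most $2\gamma N^2T^2$, adding $\gamma NT$ to the right-hand sides of Eqs. (10) and (11). Take $\delta=1/40$ and $T=1/(6\gamma N)$. Whenever this time satisfies Eq. (9), we obtain

$$\sqrt{\gamma/N}\;\le\;\eta\;\le\;\frac{3\sqrt6}{2(1-3\delta)}\sqrt{\gamma/N}\;<\;4\sqrt{\gamma/N}. \tag{22}$$

The lower bound applies to every protocol, even without dephasing or interactions.

These gains have a cost. The protocol needs site-resolved four-spin dissipation that is fast compared with $\Gamma$, which goes well beyond the controls of Ref. [1]. The constant $c$ from our proof is extremely small and establishes only that a threshold exists. A realistic sufficient value could be obtained by simulating the classical process in Eq. (14), which we have not done. The readout stages are not protected against spontaneous creation of excitations. As usual for Heisenberg-limited interferometry, a single setting covers only the range $|\Omega|\lesssim1/(NT)$. Finally, the result concerns AC fields. For DC fields, Markovian dephasing imposes $\eta\ge2/\sqrt{NT_2}$ on every protocol (Supplemental Material, Sec. III).

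In summary, we have proved that coexisting dissipative phases improve the sensitivity of a dense dipolar array from $N^{-1/2}$ to the Heisenberg limit, using only a final magnetization measurement. The comparison inequality (14) applies to any order-preserving classical dynamics supplemented by weak phase kicks. It may therefore help to establish other dissipative phases in the presence of coherent interactions.

---

# Supplemental Material

## I. Growth and stability of the ordered phases

We specify the inputs in Eq. (5) and prove the classical estimate behind Eq. (15). The method is Toom's [10], in the form of explanation trees [16]. Stability on a fixed lattice is known, also in continuous time [17]. We need a version for a growing lattice with spatially correlated faults, so we give the full argument.

**Geometry.** Label the sites by $u\in\{-R,\dots,R\}^d$. Along each axis, the label $u_j$ has physical coordinate $2u_j$ if $u_j>0$ and $1-2u_j$ otherwise. This folds a torus onto the array and places $u=0$ at the corner $o$.

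For $n\ge0$, let $\ell_n=2\min(n,R)+1$, and let $\Lambda_n$ be the centered box of labels with side $\ell_n$. Divide time into slots $n=1,2,\dots$ of length $K/g$, with $K$ an integer. In slot $n$, the sites of $\Lambda_n$ are active. Input $b\in\{1,2,3\}$ of an active site $u$ is the unique $u^{(b)}\in\Lambda_{n-1}$ with

$$u^{(b)}\equiv u+k_ne_b\pmod{\ell_{n-1}} .$$

Here, $e_1=(1,0)$, $e_2=(0,1)$, and $e_3=(-1,-1)$, with vanishing third component if $d=3$. We set $k_n=7$ for $n\le R$ and $k_n=1$ afterwards. Inputs may coincide. Along each physical axis, they lie within 17 spacings of $u$ during growth and within two afterwards.

We prove the following statement. *For every $p>0$, there are $K$ and $\varepsilon>0$ with this property: if all kicked sets have $|A|\le4$, $\sum_{A\ni i}w_A\le\varepsilon g$, and $x_o(0)=0$, then $\Pr[x_i(t)=1]\le p$ for all $L$, all $i$, and $RK\le gt\le e^L$.* Equation (15) follows with $c\le\varepsilon/4$.

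**Faults are rare.** A *cell* is a pair $(u,n)$ with $u\in\Lambda_n$ and $n\geq1$. It is *faulty* if, during slot $n$, the site $u$ is hit by a kick, receives no majority update, or receives more than $3K$ updates. The number of updates is Poisson distributed with mean $K$. The last two possibilities thus have total probability at most $2e^{-K}$, independently for different cells and independently of the kicks.

Set $\varepsilon=e^{-4K}/K$. The probability that $\nu$ given cells are all hit by kicks is at most $(\varepsilon K)^{\nu/4}$. Indeed, the first cell must be hit by some set $A$ in its slot, and the probabilities of these events sum to at most $\varepsilon K$. Each such event covers at most four cells and is independent of the kicks hitting the other cells, so the bound follows by induction. Combining the two types of faults gives

$$\Pr[\nu\text{ given cells are faulty}]\le(3e^{-K})^\nu. \tag{S1}$$

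Consider the graph with vertices $(u,n,k)$, where $(u,n)$ is a cell and $0\le k\le3K$. The vertex with $k=0$ stands for the cell, and $k\ge1$ stands for its $k$th update. Join two vertices if their slots differ by at most one and their sites by at most 17 spacings along each axis. The maximal degree is $D=O(K)$. The *scale* of a vertex $v$ in slot $n$ is $\lambda(v)=\ell_{n-1}$.

Call a connected vertex set $S$ *rich* if at least $|S|/82$ of its vertices are cells and all these cells are faulty. At most $(eD)^s$ connected sets of size $s$ contain a given vertex. By Eq. (S1), for $s\geq1$ and large $K$,

$$\Pr[v\text{ lies in a rich set of size}\ge s]\le2\beta^s,\qquad\beta=eD\,(3e^{-K})^{1/82}. \tag{S2}$$

Note that $\beta$ decreases exponentially with $K$.

Consider only the slots up to the one containing time $e^L/g$. Let $\mathcal B$ be the event that some vertex $v$ lies in a rich set of size at least $\lambda(v)/100$. We have $\max(1,\ell_{n-1}/100)\ge1/2+\ell_n/600$. For $\beta\le e^{-1800}$, this yields

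$$\Pr[\mathcal B]\le2(3K+1)\sqrt\beta\sum_n\ell_n^de^{-3\ell_n}\le4(3K+1)\sqrt\beta . \tag{S3}$$

In the last step, each term of the sum is at most $e^{-\ell_n}$. The growth slots contribute at most one, and so do the at most $e^L$ later slots.

**Every error has a cause.** Suppose that $u\in\Lambda_{n-1}$ has value $1$ at some time in slot $n$. If $(u,n)$ or $(u,n-1)$ is faulty, we call such a cell the *cause* of this value. Otherwise, the latest update of $u$ occurred in one of these two slots and produced the value $1$. We then call this update the cause. For $n=1$, the site is $o$, which is its own only input, so $(o,1)$ must be faulty.

We now build the *error graph* in chronological order. At the start of each slot, we add its faulty cells as isolated vertices. Whenever an update $v$ in a nonfaulty cell produces the value $1$, we choose two of its inputs that had value $1$. We add $v$ and join it to their causes. The result is a subgraph of the graph defined above.

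Give a vertex at $(u,n)$ the position $z=(u_1,u_2)/\ell_n$ on the unit torus. If $v$ lies in slot $n$ and $v'$ is the cause of its input $b$, then

$$z(v')-z(v)\equiv\frac{k_ne_b+\zeta}{\lambda(v)}\pmod{\mathbb Z^2}. \tag{S4}$$

After growth, $\zeta=0$. During growth, $\|\zeta\|_\infty<2$, because replacing a denominator $\ell_n$ by $\ell_{n-1}$ moves either position by less than $1/\ell_{n-1}$.

Introduce the linear forms

$$f_1(y)=-2y_1+y_2,\qquad f_2(y)=y_1-2y_2,\qquad f_3(y)=y_1+y_2.$$

They sum to zero, and $f_a(e_b)=1$ for $a\ne b$. In every slot, we therefore have

$$f_a(k_ne_b+\zeta)\ge1\quad(a\ne b),\qquad\|k_ne_b+\zeta\|_\infty\le9. \tag{S5}$$

**Every cause lies in a rich set.** Assume that $\mathcal B$ does not occur. We show by induction over the construction that any two vertices of a component of the error graph, possibly equal, lie in a rich set that is connected within that component. Since $\mathcal B$ does not occur, this also means that all components have graph diameter below $\lambda/100$, where $\lambda$ is the current scale.

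A single faulty cell is rich. Consequently, the error graph is empty as long as $\lambda\le100$, and later additions of isolated faulty cells preserve the claim.

Now add an update at scale $\lambda>100$, and let $\mathcal C$ be its component. By the induction hypothesis, every vertex of $\mathcal C$ is within $\lambda/100+1\le\lambda/50$ edges of the new vertex. The scale changes by at most two along an edge, so all scales in $\mathcal C$ lie in $[0.96\lambda,\lambda]$. Each displacement (S4) then has maximum norm at most $10/\lambda<1/10$, and all positions lie within $1/5$ of that of the new vertex.

We can therefore lift these positions to the plane so that Eq. (S4) is an equality on every edge of $\mathcal C$. Let $y$ be $\lambda$ times the lifted position. By Eq. (S5), an edge from $v$ to the cause $v'$ of its input $b$ satisfies

$$f_a\big(y(v')-y(v)\big)\ge1\quad(a\ne b),\qquad\|y(v')-y(v)\|_\infty\le10. \tag{S6}$$

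For a triple of vertices $q=(q_1,q_2,q_3)$, define $\mathrm{sp}(q)=\sum_af_a(y(q_a))$. Rebuild $\mathcal C$ in chronological order. We claim that, at every step, each triple within one component lies in a connected subset $S$ of that component with

$$|S|+\mathrm{sp}(q)\le1+82(\nu-1), \tag{S7}$$

where $\nu$ is the number of faulty cells in $S$.

For an isolated faulty cell, both sides equal one. Suppose that an update $v$ is added with causes $v'$ and $v''$. Whenever $q_a=v$, replace $q_a$ by one of these causes whose input index differs from $a$. Call the resulting triple $\tilde q$. By Eq. (S6), each replacement increases $\mathrm{sp}$ by at least one. There are two cases.

1. The triple $\tilde q$ lies in one old component. Take its set $S$, and add $v$ if $v$ occurs in $q$. The increase of $\mathrm{sp}$ pays for the added vertex, so Eq. (S7) holds.

2. The triple $\tilde q$ meets two distinct old components $\mathcal C'\ni v'$ and $\mathcal C''\ni v''$. Form $q'$ from $\tilde q$ by replacing the entries outside $\mathcal C'$ with $v'$, and form $q''$ analogously. Then
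$$\mathrm{sp}(q')+\mathrm{sp}(q'')=\mathrm{sp}(\tilde q)+\sum_af_a\big(y(v_a)-y(v)\big)\ge\mathrm{sp}(q)-80,$$
where each $v_a$ is $v'$ or $v''$. Take the disjoint sets $S'$ and $S''$ belonging to $q'$ and $q''$, and put $S=S'\cup S''\cup\{v\}$. This gives
$$|S|+\mathrm{sp}(q)\le2+82(\nu-2)+1+80=1+82(\nu-1).$$

This proves Eq. (S7). For any two vertices $v,w$ of $\mathcal C$, the triples $(v,w,w)$ and $(w,v,v)$ have opposite values of $\mathrm{sp}$. One value is nonnegative, and Eq. (S7) then gives $|S|\le82\nu$. This set is rich and contains both vertices, which completes the outer induction.

Finally, let $x_i(t)=1$ with $RK<gt\le e^L$. Its cause is one of $2(3K+1)$ specified vertices. Either $\mathcal B$ occurs or that vertex lies in a rich set. Equations (S2) and (S3) give

$$\Pr[x_i(t)=1]\le4(3K+1)\left(\sqrt\beta+\beta\right).$$

The endpoint $gt=RK$ follows by continuity. The bound is independent of $L$ and tends to zero as $K\to\infty$, which proves the statement.

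## II. Conversion of parity into magnetization

We set $\Omega=\gamma=0$ and take $c\le1/112$. In both readout stages, the Hamiltonian commutes with $P$, and each jump operator commutes or anticommutes with $P$. The Heisenberg-evolved magnetization therefore commutes with $P$. To prove Eq. (21), it suffices to show that even states end with $\langle m\rangle\le\delta/N$ and odd states with $\langle m\rangle\ge1-\delta/N$.

**Collection.** This stage conserves parity, so an odd state always has $\mathcal N\ge1$. For even states, consider

$$Q=\sum_ih_in_i+\frac1g\sum_{i<j}V_{ij}.$$

Since $\pm V_{ij}\le v_{ij}(n_i+n_j)$ and $2\le h_i\le3L$, we have

$$\mathcal N\le Q\le4L\mathcal N. \tag{S8}$$

The Hamiltonian, including the gradient, is $gQ+\sum_i\Delta_in_i$, and its first term conserves $Q$. The rest of the generator consists of the two-site terms $\mathcal D[a_i]$ and of one single-site term per spin, containing its detuning and dephasing. Each has norm at most $2g$. A site belongs to at most five of these terms, of which at most four are two-site terms.

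The single-site terms conserve $\sum_ih_in_i$. A jump $a_i$ changes it by $-h_i\pm(h_i-1)\le-1$. The first part of $Q$ therefore contributes at most $-g(\mathcal N-n_o)$ to $\mathcal L^\dagger Q$.

For the second part, let $\mathcal K$ be one of these terms whose support meets $\{i,j\}$, and let $B$ be the union of the two supports. The Hermitian operator $\mathcal K^\dagger V_{ij}$ acts on $B$ and annihilates the state with no excitations there. Hence

$$\mathcal K^\dagger V_{ij}\le2g\,v_{ij}\sum_{k\in B}n_k .$$

Sum over all pairs and all $\mathcal K$. A given $n_k$ receives a coefficient of at most $20g\Gamma$ from pairs containing $k$, and at most $8g\Gamma$ from the other pairs. Thus

$$\mathcal L^\dagger Q\le-g(\mathcal N-n_o)+28\,\Gamma\mathcal N .$$

In the even sector, $\mathcal N-n_o\ge\mathcal N/2$, so $\mathcal L^\dagger Q\le-g\mathcal N/4\le-gQ/(16L)$. With Eq. (S8), this gives

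$$\langle\mathcal N\rangle\le4LN\,e^{-gt_c/(16L)}=\delta/N .$$

**Amplification.** The probability of having no excitations is conserved in this stage. Even states therefore end with $\langle m\rangle\le\delta/N$.

For odd states, we work in the invariant subspace $\mathcal N\ge1$ and consider $Y=(N-\mathcal N)/\mathcal N$. The Hamiltonian and the dephasing conserve $Y$.

In a configuration with $k$ excitations, connect each excited site to each empty site by a path that adjusts the coordinates one after another. Each of these $k(N-k)$ paths contains a directed bond from an excited site to an empty one. Each directed bond lies on at most $NL/4$ paths. At least $4k(N-k)/(NL)$ of the jumps (8) are therefore available, and each lowers $Y$ by $N/[k(k+1)]$. It follows that

$$\mathcal L^\dagger Y\le-\frac{4g}{L}\,\frac{N-\mathcal N}{\mathcal N+1}\le-\frac{2g}{L}Y .$$

Since $1-m\le Y\le N$, odd states end with $1-\langle m\rangle\le Ne^{-2gt_a/L}=\delta/N$. This proves Eq. (21).

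Both estimates use only the supports and norms of the jumps, their action on occupation numbers, and the fact that they annihilate the local vacuum. They remain valid if a jump is followed by phase flips on its spins.

## III. Sensitivity limits for AC and DC fields

We use the following special case of the bounds of Ref. [18]. Suppose that the derivative of the Hamiltonian with respect to the signal equals $\sum_k(\alpha_k\hat L_k+\alpha_k^*\hat L_k^\dagger)$ up to a constant, where the $\hat L_k$ are jump operators of the noise. Then, for any ancillas, controls, and measurements, the quantum Fisher information after time $T$ obeys

$$F_Q\le4T\sum_k|\alpha_k|^2 .$$

The Cramér–Rao bound gives $\eta\ge\sqrt{T/F_Q}$.

For the AC signal $\Omega$, take $\hat L_i=\sqrt\gamma\,\sigma_i^-$ and $\alpha_i=1/(2\sqrt\gamma)$. This yields $\eta\ge\sqrt{\gamma/N}$, the lower bound in Eq. (22). It applies in particular to any sensor under continuous optical pumping.

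A DC field enters as a uniform detuning, with generator $\sum_iZ_i/2$ up to a sign and a constant. For $\kappa_i=1/T_2$, take $\hat L_i=Z_i/\sqrt{T_2}$ and $|\alpha_i|=\sqrt{T_2}/4$. This yields $\eta\ge2/\sqrt{NT_2}$. Under Markovian dephasing, a $T_2$-independent Heisenberg limit is thus attainable for the AC signal, as shown in the main text, but not for the DC signal.
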